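\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\aind}{\operatorname{anl-ind}}
\newcommand{\anul}{\operatorname{anl-nul}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Upper Semicontinuity of Index Plus Nullity \\ for Minimal and CMC Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

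\begin{document}

\maketitle

\begin{abstract}
Workman proved that, along a bubble converging sequence of minimal or $H$-CMC hypersurfaces in a closed manifold of dimension $4 \leq n+1 \leq 7$, index plus nullity is eventually at most that of the base, counted with multiplicity, plus that of the bubbles. We give a short proof, valid for every $n \geq 3$.

We work directly with the second variation, and take the weak limit of a single sequence of variations. Hardy's inequality on the whole hypersurface shows that the potential term cannot concentrate on the necks. No weighted eigenvalue problem, Lorentz space, or structure theorem for the necks or the ends of the bubbles is needed.
\end{abstract}

\bigskip

Fix a closed Riemannian manifold $(N^{n+1}, g)$ and a number $H > 0$. We write $\mathfrak{M}(N,g)$ for the set of smooth, closed, embedded minimal hypersurfaces of $N$, and $\mathfrak{C}_H(N,g)$ for the corresponding set of hypersurfaces with constant mean curvature $H$.

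\bigskip

When $2 \leq n \leq 6$, sequences $\{M_k\}$ in these classes with bounded area and Morse index are well understood. By work of Sharp \cite{S} and Bourni--Sharp--Tinaglia \cite{BST}, a subsequence converges, smoothly away from finitely many points and possibly with multiplicity, to a hypersurface $M_\infty$ called the base. Chodosh--Ketover--Maximo \cite{CKM}, Buzano--Sharp \cite{BS} and Bourni--Sharp--Tinaglia \cite{BST} described what happens at the exceptional points. Rescaling there produces finitely many complete minimal hypersurfaces $\Sigma^1, \ldots, \Sigma^J \subset \R^{n+1}$, called the bubbles (see Definition \ref{def: bubble}). The index is lower semicontinuous under this convergence \cite{BS,BST}:
\begin{equation*}
\ind(M_\infty) + \sum_{j=1}^J \ind(\Sigma^j) \leq \liminf_{k \to \infty} \ind(M_k).
\end{equation*}

Workman \cite{W} proved a bound in the other direction, in which nullity is added to both sides. The purpose of this paper is to give a simpler proof of that bound. The full statement is Theorem \ref{thm: main}, and we begin with the case that needs the least notation.

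\begin{cor}\label{cor: two-sided}
Let $n \geq 3$, and let $\{M_k\} \subset \mathfrak{M}(N,g)$ bubble converge to $(M_\infty, \Sigma^1, \ldots, \Sigma^J)$, where $M_\infty$ is connected, two-sided and has multiplicity $m$. Then, for any $R > 0$,
\begin{equation*}
\limsup_{k \to \infty} \big(\ind(M_k) + \nul(M_k)\big) \leq m \big(\ind(M_\infty) + \nul(M_\infty)\big) + \sum_{j=1}^J \big(\ind(\Sigma^j) + \nul_{\omega_{\Sigma^j,R}}(\Sigma^j)\big).
\end{equation*}
\end{cor}

For a bubble $\Sigma$, the index $\ind(\Sigma)$ is the limit as $T \to \infty$ of the Dirichlet index of $\Sigma \cap B_T^{n+1}(0)$. The weight is $\omega_{\Sigma,R}(x) = \max\{R, |x|\}^{-2}$, and
\begin{equation}\label{eqn: nullity}
\nul_{\omega_{\Sigma,R}}(\Sigma) = \dim \Big\{ u \in C^\infty(\Sigma) \colon \Delta u + |A_\Sigma|^2 u = 0, \ \int_\Sigma |\nabla u|^2 + \omega_{\Sigma,R} \, u^2 < \infty \Big\}.
\end{equation}

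Bounds of this type were obtained for harmonic maps by Yin \cite{Yin}, and for conformally invariant problems by Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}. Later instances include Yang--Mills connections (Gauvrit--Laurain \cite{GL}) and Ricci shrinkers (Yudowitz \cite{Yud}, who adapts and refines the method of \cite{W}). These proofs diagonalise the second variation with respect to an inner product which depends on $k$, and then follow the eigenfunctions to the limit.

\bigskip

The proof in \cite{W} is modelled on \cite{DGR}. It compares weighted and unweighted eigenvalue problems, on compact manifolds and on the non-compact bubbles, and passes to the limit in the weighted equation. It then writes the necks as graphs, proves their strict stability by a Lorentz--Sobolev inequality, and uses $W^{2,2}$ estimates and cutoffs to show that the eigenfunctions do not vanish in the limit.

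\bigskip

Our strategy avoids these steps. Let $D$ be the total index plus nullity of the limit. By linear algebra, $D$ linear conditions make the second variation of the limit positive definite. The conditions can be taken to have compact support, so they also make sense on $M_k$. If $\ind(M_k) + \nul(M_k) > D$, they are satisfied by some $f_k$ with unit $W^{1,2}$ norm and non-positive second variation. Hardy's inequality shows that the potential term passes to the weak limit, while the gradient term can only decrease. So the weak limit has non-positive second variation, and must be zero. But then the second variation of $f_k$ tends to $1$, which is a contradiction.

\bigskip

Several ingredients come from earlier work. We keep from \cite{W} the rescaling of variations on the bubbles, and the observation that on the necks the potential is small compared with an inverse square weight. Hardy's inequality for submanifolds goes back to Carron \cite{C}, and Hardy inequalities on necks are used in \cite{GL}. The quantity in the last step of our proof is the analogue of the inner product of \cite{HL}. Weak limit arguments of this kind are classical for a fixed quadratic form; see Hestenes \cite{H}. What is new here is the way they are combined.

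\begin{thm}[{\cite[Theorem 1]{W} for $3 \leq n \leq 6$}]\label{thm: main}
Let $n \geq 3$, and let $\{M_k\} \subset \mathfrak{M}(N,g)$, or $\{M_k\} \subset \mathfrak{C}_H(N,g)$, bubble converge to $(\cup_{i=1}^l M_\infty^i, \Sigma^1, \ldots, \Sigma^J)$, with multiplicity $m_i$ on $M_\infty^i$. Then, for any $R > 0$,
\begin{align*}
\limsup_{k \to \infty} \big(\ind(M_k) + \nul(M_k)\big) \leq{} & \sum_{i=1}^l co(m)_i \big(\aind(co(M_\infty^i)) + \anul(co(M_\infty^i))\big) \\
& + \sum_{j=1}^J \big(\ind(\Sigma^j) + \nul_{\omega_{\Sigma^j,R}}(\Sigma^j)\big),
\end{align*}
where $co(m)_i = m_i$ if $M_\infty^i$ is two-sided, and $co(m)_i = \lceil m_i/2 \rceil \leq m_i$ if $M_\infty^i$ is one-sided.
\end{thm}

Here $co(M_\infty^i)$ is $M_\infty^i$ viewed as an immersion, or its two-sided double cover if it is one-sided. The analytic index and nullity are those of the stability operator on functions (Section \ref{sec: stability}). In the one-sided case $\lceil m_i/2 \rceil$ is the number of connected sheets of $M_k$ over $M_\infty^i$, which is how $co(m)_i$ is defined in \cite[Section 4]{W}. Corollary \ref{cor: two-sided} is the two-sided minimal case with $l = 1$.

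\bigskip

It is noted in \cite{W} that the result holds for $n \geq 7$ if the bubbles have finite total curvature. We do not need this assumption, nor the theorem of Tysk \cite{T} which supplies it when $n \leq 6$. Like \cite{W}, we do not treat $n = 2$, where Hardy's inequality fails. Section \ref{sec: finite}, which is not used in the proof of Theorem \ref{thm: main}, shows that the right hand side is always finite.

\tableofcontents

\section{Preliminaries}

From now on $n \geq 3$. Distance in $N$ is written $\dist$, and $B_r^N(p)$ and $B_r^{n+1}(0)$ are open balls in $N$ and in $\R^{n+1}$. Second fundamental forms are written $A$, and $A_k$ is that of $M_k$.

A closed, two-sided $H$-CMC immersion is \emph{quasi-embedded} if, near each point of its image, it parametrises either one embedded disk, or two embedded disks which meet only tangentially and with opposite mean curvature vectors.

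\subsection{Bubble Convergence}

We use the notion of convergence in \cite[Definition 2]{W}.

\begin{definition}\label{def: bubble}
Let $\{M_k\} \subset \mathfrak{M}(N,g)$ (resp. $\mathfrak{C}_H(N,g)$). Let $M_\infty$ be a closed embedded minimal hypersurface (resp. a quasi-embedded $H$-CMC immersion), and let $M_\infty^1, \ldots, M_\infty^l$ be its components (resp. its restrictions to the components of its domain). Let $\Sigma^1, \ldots, \Sigma^J \subset \R^{n+1}$, $J \geq 1$, be complete, properly embedded minimal hypersurfaces with $A \not\equiv 0$. Then $M_k$ \emph{bubble converges} to $(M_\infty, \Sigma^1, \ldots, \Sigma^J)$ if the following hold.
\begin{enumerate}
\item\label{pt: base} There are integers $m_i \geq 1$ with $M_k \to \sum_i m_i M_\infty^i$ as varifolds. Away from a finite set $\I \subset M_\infty$, the convergence is smooth and graphical, with $m_i$ sheets over $M_\infty^i$.

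\item\label{pt: bubble} For each $j$ there are points $p_k^j \in M_k$, converging to a point of $\I$, and scales $r_k^j \to 0$ with the following property. For $T > 0$, let $\Sigma_k^{j,T}$ be the component of $M_k \cap B^N_{T r_k^j}(p_k^j)$ containing $p_k^j$. Then
\begin{equation*}
(r_k^j)^{-1} \exp_{p_k^j}^{-1}(\Sigma_k^{j,T}) \to \Sigma^j \cap B_T^{n+1}(0)
\end{equation*}
smoothly and graphically, with multiplicity one. If $i \neq j$, then either
\begin{equation*}
\frac{r_k^i}{r_k^j} + \frac{r_k^j}{r_k^i} + \frac{\dist(p_k^i, p_k^j)}{r_k^i + r_k^j} \to \infty,
\end{equation*}
or, for every $T$, we have $p_k^j \notin \Sigma_k^{i,T}$ for large $k$.

\item\label{pt: neck} Put $d_k(x) = \min_j \dist(x, p_k^j)$, and let $U_k(x)$ be the component of $M_k \cap B^N_{d_k(x)/2}(x)$ containing $x$. On the \emph{neck}
\begin{equation*}
\mathcal{N}_k(\delta, T) = \{x \in M_k \colon \dist(x, \I) < \delta\} \setminus \cup_{j} \Sigma_k^{j,T}
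\end{equation*}
we have
\begin{equation*}
\lim_{\delta \to 0} \, \lim_{T \to \infty} \, \limsup_{k \to \infty} \, \sup_{x \in \mathcal{N}_k(\delta,T)} \int_{U_k(x)} |A_k|^n = 0.
\end{equation*}
\end{enumerate}
\end{definition}

Point \ref{pt: neck} enters only through a standard curvature estimate of Choi--Schoen type \cite{CS}. We include the usual point-picking proof.

\begin{proposition}\label{prop: curvature}
For each $\sigma > 0$ there is an $\eta = \eta(N,g,H,\sigma) > 0$ with the following property. Let $M \in \mathfrak{M}(N,g) \cup \mathfrak{C}_H(N,g)$, $x \in M$ and $0 < s \leq \eta$, and let $U$ be the component of $M \cap B_s^N(x)$ containing $x$. If $\int_U |A|^n \leq \eta$, then $s|A|(x) \leq \sigma$.
\end{proposition}

\begin{proof}
Otherwise there are examples with $s_k \to 0$, $\int_{U_k} |A|^n \to 0$ and $s_k |A|(x_k) > \sigma$. Let $z_k$ maximise $(s_k - \dist(z, x_k))|A|(z)$ over $\overline{U_k}$, and put $\lambda_k = |A|(z_k)$. Then $s_k - \dist(z_k, x_k) > \sigma/\lambda_k$, so $\lambda_k \to \infty$. The intrinsic ball of radius $\sigma/(2\lambda_k)$ about $z_k$ lies in $U_k$, and by maximality $|A| \leq 2\lambda_k$ on it.

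Multiply all lengths by $\lambda_k$. In normal coordinates at $z_k$, the ambient metrics converge smoothly to the Euclidean metric. Since now $|A| \leq 2$ on an intrinsic ball of radius $\sigma/2$, a neighbourhood of $z_k$ in that ball is a graph over a disk of fixed radius, with uniform $C^2$ bounds. Its mean curvature is constant and bounded, so Schauder estimates give uniform $C^{2,\alpha}$ bounds on a smaller disk. A subsequence therefore converges in $C^2$ to a graph with $|A| = 1$ at the origin. By scale invariance this graph has $\int |A|^n = 0$, which is a contradiction.
\end{proof}

\subsection{Stability Operator, Index and Nullity}\label{sec: stability}

A \emph{variation} of an immersed hypersurface $S$ is a section of its normal bundle. After a local choice of unit normal $\nu$ it is a function, and expressions such as $fh$ and $\nabla f \cdot \nabla h$ do not depend on this choice. We therefore write variations as functions, and $C_c^\infty$ and $W^{1,2}$ denote spaces of variations. In this way one-sided and two-sided $M_k$ are treated together. The potential, the stability operator and the second variation are
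\begin{equation*}
V = |A|^2 + \Ric(\nu,\nu), \qquad L = \Delta + V, \qquad Q[f,h] = \int_S \nabla f \cdot \nabla h - V f h,
\end{equation*}
where $\Ric$ is the ambient Ricci curvature. On $M_k$ we write $V_k$ and $Q_k$.

\bigskip

If $S$ is closed, $\ind(S)$ and $\nul(S)$ count the negative and zero eigenvalues of $-L$ on variations. A bubble $\Sigma$ is properly embedded in $\R^{n+1}$, hence two-sided \cite{Sam}, so its variations are just functions. We abbreviate
\begin{equation*}
D(S) = \ind(S) + \nul(S), \qquad D(\Sigma) = \ind(\Sigma) + \nul_{\omega_{\Sigma,R}}(\Sigma).
\end{equation*}

If $M_\infty^i$ is two-sided, as it always is in the CMC case, $co(M_\infty^i)$ is the domain of its immersion. Otherwise $co(M_\infty^i)$ is the double cover formed by its unit normals. In both cases it is a two-sided immersed hypersurface, so
\begin{equation*}
D(co(M_\infty^i)) = \aind(co(M_\infty^i)) + \anul(co(M_\infty^i)).
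\end{equation*}
Eigensections lift to the cover, so $D(M_\infty^i) \leq D(co(M_\infty^i))$.

\subsection{Hardy's Inequality}

The following is a version of Carron's inequality \cite{C}. What matters is that the constant does not depend on $M$.

\begin{proposition}\label{prop: Hardy}
There is a $C = C(N,g,H)$ such that, for every $M \in \mathfrak{M}(N,g) \cup \mathfrak{C}_H(N,g)$, every $p \in N$, and every smooth variation $f$ of $M$,
\begin{equation*}
\int_M \frac{f^2}{\dist(\cdot, p)^2} \leq C \int_M |\nabla f|^2 + f^2.
\end{equation*}
\end{proposition}

\begin{proof}
Let $d = \dist(\cdot, p)$. The Hessian of $d^2/2$ is $g + O(d^2)$, so for $0 < d < \mathrm{inj}(N)/2$,
\begin{equation*}
\dv_M \big(d^{-1} \nabla^N d\big) = \frac{n - 2|\nabla^M d|^2}{d^2} + O(1).
\end{equation*}
Let $Y = \zeta(d) \, d^{-1} \nabla^N d$, where $0 \leq \zeta \leq 1$ is a fixed cutoff, equal to $1$ near $0$ and to $0$ on $[\mathrm{inj}(N)/2, \infty)$. Then $|Y| \leq d^{-1}$ and $\dv_M Y \geq (n-2) d^{-2} - C$ on all of $M \setminus \{p\}$.

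The divergence theorem gives $\int_M \dv_M(f^2 Y) = -\int_M f^2 \, Y \cdot \vec{H}$, where $\vec{H}$ is the mean curvature vector. (If $p \in M$, remove a ball of radius $s$ about $p$; the boundary term is $O(s^{n-2})$.) Hence
\begin{equation}\label{eqn: Hardy computation}
(n-2) \int_M \frac{f^2}{d^2} \leq \int_M \big(2|\nabla f| + H|f|\big) \frac{|f|}{d} + C \int_M f^2.
\end{equation}
The left hand side is finite because $n \geq 3$, and Young's inequality finishes the proof.
\end{proof}

\section{The Base, the Bubbles and the Neck}

Fix a sequence and a number $R > 0$ as in Theorem \ref{thm: main}. We list the \emph{pieces} of the limit, one for each sheet over the base and one for each bubble, together with their graph maps $\Phi_k$ into $M_k$. These maps are defined on any given compact set once $k$ is large.

\subsection{Convergence on the Base}

Let $\iota$ and $\nu$ be the immersion and unit normal of $co(M_\infty^i)$. By point \ref{pt: base} of Definition \ref{def: bubble}, the sheets of $M_k$ over compact subsets of $co(M_\infty^i) \setminus \iota^{-1}(\I)$ are normal graphs
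\begin{equation*}
x \mapsto \exp_{\iota(x)} \big(h_k^a(x) \nu(x)\big), \qquad h_k^1 < \cdots < h_k^{m_i},
\end{equation*}
where $h_k^a \to 0$ smoothly. If $M_\infty^i$ is two-sided, we take one copy of $co(M_\infty^i)$ for each of these $m_i$ graphs.

If $M_\infty^i$ is one-sided, the deck transformation $\tau$ reverses $\nu$, so $h_k^a \circ \tau = -h_k^{m_i+1-a}$. Thus the graphs numbered $a$ and $m_i + 1 - a$ have the same image. Those with $a \leq m_i/2$ are injective and disjoint, and we take one copy of $co(M_\infty^i)$ for each. When $m_i$ is odd, the middle graph descends to $M_\infty^i$, and for it we take one copy of $M_\infty^i$.

In either case we have taken $co(m)_i$ closed hypersurfaces $S$, each with
\begin{equation}\label{eqn: count}
D(S) \leq \aind(co(M_\infty^i)) + \anul(co(M_\infty^i)).
\end{equation}
The \emph{base pieces} are the manifolds $S \setminus \iota^{-1}(\I)$, and $\Phi_k$ is the corresponding graph map.

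\bigskip

On a compact subset of the disjoint union of the base pieces, $\Phi_k$ is injective for large $k$. This remains true where two disks of a CMC limit touch: sheets over the two disks have nearly opposite, non-zero mean curvature vectors, so they cannot share a point of the embedded hypersurface $M_k$. Moreover, by point \ref{pt: base}, for each $\delta > 0$ there is such a compact set whose image contains $\{x \in M_k \colon \dist(x, \I) \geq \delta\}$ for large $k$.

\subsection{Convergence on the Bubbles}

The remaining pieces are $\Sigma^1, \ldots, \Sigma^J$. On $\Sigma^j$, let $\Phi_k$ be the normal graph map given by point \ref{pt: bubble} of Definition \ref{def: bubble}, followed by $x \mapsto \exp_{p_k^j}(r_k^j x)$. For each $T$ and large $k$,
\begin{equation}\label{eqn: bubble image}
\Sigma_k^{j,T} \subset \Phi_k \big(\Sigma^j \cap \overline{B_{T+1}^{n+1}(0)}\big) \subset \Sigma_k^{j,T+2}.
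\end{equation}
These sets shrink to $\I$, so they eventually miss the image of any compact subset of a base piece. They also miss each other.

\begin{lem}\label{lem: disjoint}
If $i \neq j$ and $T > 0$, then $\Sigma_k^{i,T} \cap \Sigma_k^{j,T} = \emptyset$ for large $k$.
\end{lem}

\begin{proof}
Enlarge $T$ so that neither bubble is flat in $B_T^{n+1}(0)$. Suppose that the sets meet along a subsequence, on which we may assume $r_k^j \leq r_k^i$. Their union is connected and lies in $B^N_{3T r_k^i}(p_k^i)$, so $p_k^j \in \Sigma_k^{j,T} \subset \Sigma_k^{i,3T}$. Smooth convergence to the two bubbles gives constants $c, C > 0$ with
\begin{equation*}
\frac{c}{r_k^j} \leq \sup_{\Sigma_k^{j,T}} |A_k| \leq \sup_{\Sigma_k^{i,3T}} |A_k| \leq \frac{C}{r_k^i}.
\end{equation*}
Thus the two scales are comparable and $p_k^j \in \Sigma_k^{i,3T}$. This violates both alternatives in point \ref{pt: bubble}.
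\end{proof}

Let $P$ be the disjoint union of all the pieces, with induced metric $g_P$ and potential $V$. Define positive functions $r_k$ and $\rho$ on $P$ by
\begin{equation*}
\begin{cases}
r_k = 1, \quad \rho(x) = \dist(\iota(x), \I), & \text{on the base pieces}, \\
r_k = r_k^j, \quad \rho(x) = \max\{R, |x|\}, & \text{on } \Sigma^j.
\end{cases}
\end{equation*}
In particular $\rho^{-2} = \omega_{\Sigma^j,R}$ on $\Sigma^j$. On $M_k$, let $\rho_k = \dist(\cdot, \I \cup \{p_k^1, \ldots, p_k^J\})$.

We have shown that, for each compact $K \subset P$ and large $k$, the map $\Phi_k \colon K \to M_k$ is injective. By smooth convergence we also have, uniformly on $K$ and for large $k$,
\begin{equation}\label{eqn: convergence}
g_k \coloneqq r_k^{-2} \Phi_k^* g \to g_P, \qquad r_k^2 \, V_k \circ \Phi_k \to V, \qquad \rho_k \circ \Phi_k \leq 2 r_k \rho.
\end{equation}

Matching each unit normal of a piece with the nearby unit normal of its graph identifies the normal bundles. A variation $f$ of $M_k$ thus gives a variation $\tilde{f} = r_k^{(n-2)/2} f \circ \Phi_k$ on $K$. The power of $r_k$ is chosen so that, for any function $w$ on $M_k$,
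\begin{equation}\label{eqn: scaling}
\int_{\Phi_k(K)} |\nabla f|^2 = \int_K |\nabla \tilde{f}|_{g_k}^2 \, d\mu_{g_k}, \qquad \int_{\Phi_k(K)} w f^2 = \int_K r_k^2 (w \circ \Phi_k) \tilde{f}^2 \, d\mu_{g_k}.
\end{equation}

\subsection{Smallness of the Potential on the Neck}

The next lemma is all that we need to know about the neck.

\begin{lem}\label{lem: neck}
For each $\eps > 0$ there is a compact set $K_\eps \subset P$ such that, for large $k$,
\begin{equation*}
\rho_k^2 \, (1 + |V_k|) \leq \eps \quad \text{on } M_k \setminus \Phi_k(K_\eps).
\end{equation*}
\end{lem}

\begin{proof}
Take $\eta$ from Proposition \ref{prop: curvature} with $\sigma^2 = \eps/8$. By point \ref{pt: neck} of Definition \ref{def: bubble}, we can choose $\delta \leq \eta$ with $\delta^2 (1 + \sup_N |\Ric|) \leq \eps/2$, and then $T$, so that $\int_{U_k(x)} |A_k|^n \leq \eta$ for large $k$ and all $x \in \mathcal{N}_k(\delta,T)$.

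At such a point $\rho_k(x) \leq \min\{\delta, d_k(x)\}$. If $\rho_k(x) > 0$, Proposition \ref{prop: curvature} with $s = \rho_k(x)/2$ gives $\rho_k^2 |A_k|^2 \leq \eps/2$ at $x$. So the required inequality holds on $\mathcal{N}_k(\delta,T)$. The rest of $M_k$ consists of $\{\dist(\cdot, \I) \geq \delta\}$ and the sets $\Sigma_k^{j,T}$. By the two previous subsections, these lie in the image of a fixed compact set $K_\eps$.
\end{proof}

\section{Positivity in Finite Codimension}

Let $D$ be the sum of the numbers $D(S)$ and $D(\Sigma^j)$ over all the pieces. By (\ref{eqn: count}), $D$ is at most the right hand side in Theorem \ref{thm: main}. The second variation $Q$ of $P$ is a continuous bilinear form on
\begin{equation*}
X = \Big\{ u \in W^{1,2}_{\mathrm{loc}}(P) \colon \|u\|_X^2 \coloneqq \int_P |\nabla u|^2 + (\rho^{-2} + |V|) u^2 < \infty \Big\}.
\end{equation*}

The subspace $C_c^\infty(P)$ is dense in $X$. Indeed, the functions $\chi_t = \max\{0, 1 - |\log \rho|/t\}$ have compact support, increase to $1$ as $t \to \infty$, and satisfy $|\nabla \chi_t| \leq (t\rho)^{-1}$. So $\chi_t u \to u$ in $X$ by dominated convergence, and each $\chi_t u$ can be mollified.

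The following proposition is essentially linear algebra. Compare \cite[Section 3]{CG} for a similar argument in index one.

\begin{proposition}\label{prop: positivity}
If $D < \infty$, there are $\psi_1, \ldots, \psi_D \in C_c^\infty(P)$ such that $Q[u,u] > 0$ for every non-zero $u \in X$ with $\int_P u \psi_1 = \cdots = \int_P u \psi_D = 0$.
\end{proposition}

\begin{proof}
Both $Q$ and $D$ are sums over the pieces, so we may assume that $P$ is a single piece. It is enough to find at most $D$ test variations, since the others can be taken to be zero.

We first check that the dimension of
\begin{equation*}
Z = \{u \in X \colon Q[u,v] = 0 \text{ for all } v \in X\}
\end{equation*}
is at most the nullity term in $D$. On a bubble, elements of $Z$ solve $Lu = 0$ weakly, so they are smooth and belong to the space in (\ref{eqn: nullity}). On a base piece $S \setminus \iota^{-1}(\I)$ the function $\rho$ is bounded, so density gives $X \subset W^{1,2}(S)$. Also $\rho^{-2}$ is integrable there, as $n \geq 3$, so $C^\infty(S) \subset X$. Hence elements of $Z$ solve $Lu = 0$ on all of $S$.

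Next, let $E \subset C_c^\infty(P)$ be a subspace of largest dimension on which $Q$ is negative definite. Its dimension is at most the index term in $D$. We have $X = E \oplus E^\perp$, where $E^\perp$ is the $Q$-orthogonal complement. If some $u \in E^\perp$ had $Q[u,u] < 0$, we could enlarge $E$ by an element of $C_c^\infty(P)$ close to $u$. So $Q$ is non-negative on $E^\perp$. If $u \in E^\perp$ and $Q[u,u] = 0$, the Cauchy--Schwarz inequality shows that $u$ is $Q$-orthogonal to $E^\perp$, and hence $u \in Z$. Thus
\begin{equation*}
Q[u,u] > 0 \quad \text{for all } u \in E^\perp \setminus Z.
\end{equation*}

As the first $\dim E$ test variations take $L\varphi$, where $\varphi$ runs over a basis of $E$. Since $Q[u,\varphi] = -\int_P u \, L\varphi$, these conditions say that $u \in E^\perp$. The functionals $u \mapsto \int_P u\psi$, with $\psi \in C_c^\infty(P)$, separate the points of $Z$, so $\dim Z$ of them form a basis of its dual. Adding these conditions excludes $Z \setminus \{0\}$.
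\end{proof}

\section{Proof of the Theorem}

We show that $\ind(M_k) + \nul(M_k) \leq D$ for large $k$. We may assume $D < \infty$, and take $\psi_1, \ldots, \psi_D$ from Proposition \ref{prop: positivity}.

Suppose that $\ind(M_k) + \nul(M_k) > D$ along a subsequence. Then $Q_k$ is non-positive on a space of smooth variations of dimension greater than $D$. For large $k$ this space contains an $f_k$ with
\begin{equation}\label{eqn: choice}
\int_{M_k} |\nabla f_k|^2 + f_k^2 = 1, \qquad Q_k[f_k,f_k] \leq 0, \qquad \int_P \tilde{f}_k \psi_a = 0 \quad (a = 1, \ldots, D).
\end{equation}
Summing Proposition \ref{prop: Hardy} over the points of $\I \cup \{p_k^1, \ldots, p_k^J\}$ gives $\int_{M_k} \rho_k^{-2} f_k^2 \leq C_0$, with $C_0$ independent of $k$. So by Lemma \ref{lem: neck}, for each $\eps > 0$ and large $k$,
\begin{equation}\label{eqn: tail}
\int_{M_k \setminus \Phi_k(K_\eps)} (1 + |V_k|) f_k^2 \leq C_0 \eps.
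\end{equation}

\medskip

\noindent\emph{Step 1: there is a weak limit in $X$.} By (\ref{eqn: convergence}) and (\ref{eqn: scaling}), for every compact $K \subset P$,
\begin{equation*}
\limsup_{k \to \infty} \int_K |\nabla \tilde{f}_k|^2 + \rho^{-2} \tilde{f}_k^2 \leq 1 + 4C_0.
\end{equation*}
By Rellich's theorem and a diagonal argument, a subsequence of $\tilde{f}_k$ converges to some $u$, weakly in $W^{1,2}_{\mathrm{loc}}(P)$ and strongly in $L^2_{\mathrm{loc}}(P)$. The limit satisfies $\int_P |\nabla u|^2 + \rho^{-2} u^2 \leq 1 + 4C_0$, and $\int_P u \psi_a = 0$ for all $a$. Moreover, (\ref{eqn: tail}) with $\eps = 1$ gives, for every compact $K$,
\begin{equation*}
\int_{K \setminus K_1} |V| u^2 = \lim_{k \to \infty} \int_{\Phi_k(K \setminus K_1)} |V_k| f_k^2 \leq C_0.
\end{equation*}
Hence $u \in X$.

\medskip

\noindent\emph{Step 2: the limit is zero.} Let $K \supset K_\eps$ be compact. Weak lower semicontinuity, followed by $Q_k[f_k,f_k] \leq 0$ and (\ref{eqn: tail}), gives
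\begin{equation*}
\int_K |\nabla u|^2 - V u^2 \leq \liminf_{k \to \infty} \int_{\Phi_k(K)} |\nabla f_k|^2 - V_k f_k^2 \leq \liminf_{k \to \infty} \int_{M_k \setminus \Phi_k(K)} |V_k| f_k^2 \leq C_0 \eps.
\end{equation*}
Let $K$ exhaust $P$, and then let $\eps \to 0$. We obtain $Q[u,u] \leq 0$, so $u = 0$ by Proposition \ref{prop: positivity}.

\medskip

\noindent\emph{Step 3: the contradiction.} Take $\eps = 1/(2C_0)$. By (\ref{eqn: choice}) and (\ref{eqn: tail}), for large $k$,
\begin{equation*}
1 = Q_k[f_k,f_k] + \int_{M_k} (1 + V_k) f_k^2 \leq \int_{\Phi_k(K_\eps)} (1 + |V_k|) f_k^2 + \frac{1}{2}.
\end{equation*}
By (\ref{eqn: convergence}) and (\ref{eqn: scaling}), the last integral is at most a constant times $\int_{K_\eps} \tilde{f}_k^2$, which tends to zero by Step 2. This contradiction proves Theorem \ref{thm: main}. \qed

\section{Finiteness of the Index and Nullity}\label{sec: finite}

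For bubbles of finite total curvature, finiteness of the index is in \cite{T}, and finiteness of the weighted nullity is in \cite[Section 5]{W}. The tools above give both at once.

\begin{proposition}
Every bubble $\Sigma = \Sigma^j$ in Definition \ref{def: bubble} has $\ind(\Sigma) + \nul_{\omega_{\Sigma,R}}(\Sigma) < \infty$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\dist(q_k, p_k^j)/r_k^j$ converges in $[0,\infty]$ whenever $q_k$ is one of the sequences $p_k^i$, or a fixed point of $\I$. Let $\Lambda$ be the largest finite limit. By the triangle inequality, $\liminf_k \rho_k(\Phi_k(x))/r_k^j \geq |x| - \Lambda$ for $x \in \Sigma$. Lemma \ref{lem: neck} then gives $(|x| - \Lambda)^2 |A_\Sigma|^2(x) \leq \eps$ if $x \in \Sigma \setminus K_\eps$ and $|x| > \Lambda$. So there is a compact set $K \subset \Sigma$ outside which $|A_\Sigma|^2 \leq \rho^{-2}/8$.

Now let $X$ and $Q$ refer to the piece $\Sigma$ alone. With $Y = x/|x|^2$, inequality (\ref{eqn: Hardy computation}) holds on $C_c^\infty(\Sigma)$ with $H = C = 0$. By Cauchy--Schwarz and density, $\int_\Sigma \rho^{-2} u^2 \leq 4 \int_\Sigma |\nabla u|^2$ for all $u \in X$. If in addition $Q[u,u] \leq 0$, then
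\begin{equation*}
\int_\Sigma |\nabla u|^2 \leq \int_\Sigma |A_\Sigma|^2 u^2 \leq C \int_K u^2 + \frac{1}{2} \int_\Sigma |\nabla u|^2,
\end{equation*}
and therefore $\|u\|_X \leq C' \|u\|_{L^2(K)}$.

By Rellich's theorem, the set of such $u$ with $\|u\|_{L^2(K)} = 1$ is covered by finitely many, say $b$, balls of radius $1/2$ in $L^2(K)$. Each ball contains at most one member of an orthonormal family. So any subspace of $X$ on which $Q$ is non-positive has dimension at most $b$. This bounds the index. It also bounds the nullity: the space in (\ref{eqn: nullity}) lies in $X$ because $\rho |A_\Sigma|$ is bounded, and $Q$ vanishes on it by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} T. Bourni, B. Sharp and G. Tinaglia, \emph{CMC hypersurfaces with bounded Morse index}, J. Reine Angew. Math. 786 (2022), 175--203.

\bibitem{BS} R. Buzano and B. Sharp, \emph{Qualitative and quantitative estimates for minimal hypersurfaces with bounded index and area}, Trans. Amer. Math. Soc. 370 (2018), 4373--4399.

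\bibitem{C} G. Carron, \emph{In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes}, J. Math. Pures Appl. 76 (1997), 883--891.

\bibitem{CG} O. Chodosh and M. Gianocca, \emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.

\bibitem{CKM} O. Chodosh, D. Ketover and D. Maximo, \emph{Minimal hypersurfaces with bounded index}, Invent. Math. 209 (2017), 617--664.

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem{DGR} F. Da Lio, M. Gianocca and T. Rivi\`ere, \emph{Morse index stability for critical points to conformally invariant Lagrangians}, arXiv:2212.03124.

\bibitem{GL} M. Gauvrit and P. Laurain, \emph{Morse index stability for Yang--Mills connections}, arXiv:2402.09039.

\bibitem{H} M. R. Hestenes, \emph{Applications of the theory of quadratic forms in Hilbert space to the calculus of variations}, Pacific J. Math. 1 (1951), 525--581.

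\bibitem{HL} J. Hirsch and T. Lamm, \emph{Index estimates for sequences of harmonic maps}, arXiv:2212.13808.

\bibitem{Sam} H. Samelson, \emph{Orientability of hypersurfaces in $\R^n$}, Proc. Amer. Math. Soc. 22 (1969), 301--302.

\bibitem{S} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017), 317--339.

\bibitem{T} J. Tysk, \emph{Finiteness of index and total scalar curvature for minimal hypersurfaces}, Proc. Amer. Math. Soc. 105 (1989), 429--435.

\bibitem{W} M. Workman, \emph{Upper semicontinuity of index plus nullity for minimal and CMC hypersurfaces}, Adv. Calc. Var. (2025), doi:10.1515/acv-2024-0082. Numbering refers to arXiv:2312.09227.

\bibitem{Yin} H. Yin, \emph{Higher order neck analysis of harmonic maps and its applications}, arXiv:1904.07354.

\bibitem{Yud} L. Yudowitz, \emph{Semi-continuity of the Morse index for Ricci shrinkers}, arXiv:2408.10751.

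\end{thebibliography}

\end{document}
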